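# A counting proof of the Airy law for inversions in random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panholzer and Seitz proved that the number of inversions in a random labelled simply generated tree is asymptotically Airy distributed. They also found the limit laws for the number of inversions at a given label. We give a short proof of both theorems, under the original hypotheses, by counting subtrees. The recurrence that defines the Airy moments appears as the root decomposition of a finite family of marked trees. The proof uses no functional equation, singularity analysis, Brownian motion or earlier theorem about random trees.

## 1. Introduction

### The theorems

Let $\varphi(t)=\sum_{k\ge0}\varphi_kt^k$ have nonnegative coefficients, with $\varphi_0>0$. Assume that $\tau\varphi'(\tau)=\varphi(\tau)$ for some $\tau>0$ smaller than the radius of convergence. Put
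$$
s=\sqrt{\tau^2\varphi''(\tau)/\varphi(\tau)},\qquad d=\gcd\{k:\varphi_k>0\}.
$$
Choose a rooted ordered tree $T$ on the vertex set $\{1,\dots,n\}$ with probability proportional to $\prod_i\varphi_{D_i}$, where the *degree* $D_i$ is the number of children of $i$. Throughout, $n\to\infty$ with $n\equiv1\pmod d$, since other sizes have weight zero.

Call $(u,v)$ an *ancestral pair* if $u$ is a proper ancestor of $v$, and an *inversion* if in addition $u>v$. Let $I_n$ be the number of inversions of $T$, and let $I_{n,j}$ be the number of those with $v=j$.

The *Airy distribution* is the law with moments
$$
\mu_r=\frac{2\sqrt\pi\,C_r}{\Gamma((3r-1)/2)},
$$
where $C_1=\frac12$ and
$$
2C_r=r(3r-4)C_{r-1}+\sum_{j=1}^{r-1}\binom rjC_jC_{r-j}\qquad(r\ge2).\tag{1}
$$
Let $R$ be a Rayleigh variable, with density $xe^{-x^2/2}$ on $(0,\infty)$.

**Theorem 1.** *The variable $\sqrt8\,s\,I_n/n^{3/2}$ converges to the Airy distribution, in law and with all moments. In particular, $\mathbb EI_n\sim\sqrt{\pi/8}\;n^{3/2}/s$.*

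**Theorem 2.** *Let $1\le j=j(n)\le n$ and $\lambda=(n-j)/(s\sqrt n)$.*

1. *If $\lambda\to\infty$, then $I_{n,j}/\lambda\to R$ in law.*
2. *If $\lambda\to\gamma\in(0,\infty)$, then $I_{n,j}\to Y$ in law, where*
$$\mathbb P(Y=k)=\frac{\gamma^k}{k!}\int_0^\infty x^{k+1}e^{-x^2/2-\gamma x}\,dx\qquad(k\ge0).$$
3. *If $\lambda\to0$, then $I_{n,j}\to0$ in law.*

These are Theorems 3.1 and 3.2 in spirit and in content: the "global" and "local" theorems of Panholzer and Seitz [13, §3]. Their constants are $c_\varphi=1/(\sqrt8\,s)$ and $\sigma=1/s$.

### Earlier proofs

Flajolet, Poblete and Viola [8] proved Theorem 1 for Cayley trees. For the general case, Panholzer and Seitz derive a $q$-difference-differential equation. They extract the moments using an operator commutation rule, Faà di Bruno's formula and an induction on singular expansions. Their proof of Theorem 2 uses a separate trivariate generating function. Kuba and Panholzer [11] later interpreted Theorem 2 as a mixed Poisson limit.

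The shortest derivation of the Airy limit that I know is due to Cai, Holmgren, Janson, Johansson and Skerman [5]. They show that $I_n$ is half the total path length, up to fluctuations of order $n^{5/4}$. The limit law itself is then imported from Aldous [2, 3], whose theorem says that the rescaled tree converges to the tree coded by a Brownian excursion. To arrive at (1), one also needs the moments of the excursion area, due to Louchard [12] and Takács [16]. To get the mean, one needs a moment estimate as well. Moment asymptotics for the path length are in [17, 9].

### What is new

The contribution is the proof. An elementary count (Lemma 3) gives one asymptotic formula, for the expected number of subdivisions of a fixed tree inside $T$ (Lemma 4). Both theorems are read off from that formula. The same argument yields the mean, all higher moments, the recurrence (1), and the fact that the $\mu_r$ determine a law. It does not give the error term in the intermediate moment estimates of [13], or the second-order theorem of [5].

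Several ingredients have precedents. The slot-filling count in Section 2 is Pitman's coalescent argument [15], used for fixed degrees by Addario-Berry and Barrett [1]. The use of subtrees spanned by finitely many vertices goes back to Aldous [3]. Janson [10] gives a related subtree formula through the Otter–Dwass identity. Up to labels and order, the full patterns of Section 4 are the syntax trees of closed linear lambda terms, which are counted in [4]. A different tree expansion of the Airy moments appears in [6].

### Tools

Write $(x)_c=x(x-1)\cdots(x-c+1)$. Let $\xi,\xi_1,\xi_2,\dots$ be independent, with $\mathbb P(\xi=k)=\varphi_k\tau^k/\varphi(\tau)$. The hypotheses give
$$
\mathbb E\xi=1,\qquad \mathbb E(\xi)_2=\operatorname{Var}\xi=s^2>0,\qquad \mathbb Ee^{\delta\xi}<\infty\ \text{ for some }\delta>0.
$$
We quote two textbook facts.

* **Method of moments** [7, §3.3]. Suppose that $X_n\ge0$, that $\mathbb EX_n^r\to m_r$ for every $r$, and that $\sum_r m_rt^r/r!<\infty$ for some $t>0$. Then exactly one law has the moments $m_r$, and $X_n$ converges to it.
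* **Local limit theorem** [14, Theorem VII.1]. We have $\mathbb P(\xi_1+\dots+\xi_n=n-1)\sim d/(s\sqrt{2\pi n})$.

The second fact serves only to discard atypical degree sequences. Any polynomial lower bound would do.

## 2. An exact count

An *embedding* of a rooted tree $U$ in $T$ is an injection of the vertices of $U$ into those of $T$ that sends parent–child pairs to parent–child pairs. It need not send the root to the root, and the order of children is ignored.

Let $\mathbb E_M$ denote expectation conditional on the multiset $M=\{D_1,\dots,D_n\}$. The law of $T$ is invariant under relabelling. So, given $M$, the degrees $D_1,D_2,\dots$ are successive draws from $M$ without replacement.

**Lemma 3.** *The vector $(D_1,\dots,D_n)$ has the law of $(\xi_1,\dots,\xi_n)$ conditioned to have sum $n-1$. If $U$ has $k\le n$ vertices, with degrees $c_1,\dots,c_k$, then*
$$
\mathbb E_M[\text{number of embeddings of }U\text{ in }T]=n\,\mathbb E_M\prod_{i=1}^k(D_i)_{c_i}.\tag{2}
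$$

*Proof.* Fix degrees $D_1,\dots,D_n$ with sum $n-1$, and give vertex $i$ a row of $D_i$ slots for its children. An ordered tree with these degrees is a way of filling all the slots with distinct vertices without creating a cycle.

Suppose that some slots have been filled, producing a forest with $h$ components. Fill the remaining $h-1$ slots in a fixed order. The permitted entries for a slot are exactly the roots of the other current components. Hence there are $(h-1)!$ completions.

Taking $h=n$ shows that every degree sequence belongs to exactly $(n-1)!$ trees, all of equal weight. Since $\sum_iD_i$ is fixed, this weight is proportional to $\prod_i\varphi_{D_i}\tau^{D_i}$. This proves the first assertion.

Now fix distinct images $v_1,\dots,v_k$ for the vertices of $U$. There are $\prod_i(D_{v_i})_{c_i}$ ways to put the edges of $U$ into slots, and each leaves $n-k+1$ components. Given the degrees, this injection is therefore an embedding with probability
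$$
\frac{(n-k)!}{(n-1)!}\prod_{i=1}^k(D_{v_i})_{c_i}.
$$
Apply $\mathbb E_M$ and sum over the $n!/(n-k)!$ injections, which contribute equally. ∎

## 3. Subdivisions of a fixed tree

A *subdivision* of a rooted tree $F$ is obtained by inserting some number of new vertices, possibly zero, into each edge. A *copy* of $F$ in $T$ is a choice of these numbers together with an embedding of the resulting tree. Let $N_F$ be the number of copies. For $m\ge1$ put
$$
\kappa_m=\int_0^\infty\frac{x^{m-1}}{(m-1)!}\,e^{-x^2/2}\,dx
=\frac{\mathbb ER^m}{m!}
=\frac{\sqrt\pi}{2^{m/2}\,\Gamma((m+1)/2)}.\tag{3}
$$
The equalities follow from integration by parts and the duplication formula for $\Gamma$.

**Lemma 4.** *Let $F$ be a fixed rooted tree with $m\ge1$ edges. Then*
$$
\mathbb EN_F=O\big(n^{1+m/2}\log^{2m}n\big).
$$
*If all degrees of $F$ are at most $2$, and exactly $\beta$ of them equal $2$, then*
$$
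\mathbb EN_F\sim\kappa_m\,s^{2\beta-m}\,n^{1+m/2}.
$$

*Proof.* **Step 1: typical degrees.** Call $M$ *good* if
$$
\max_iD_i\le\log^2n
\qquad\text{and}\qquad
\Big|\frac1n\sum_i(D_i)_2-s^2\Big|\le n^{-1/4}.
$$
For the independent variables $\xi_i$, the first condition fails with probability $O(ne^{-\delta\log^2n})$. The second fails with probability $O(n^{-p/2})$ for every integer $p\ge1$. This is Markov's inequality applied to the $2p$-th moment of $\sum_i((\xi_i)_2-s^2)$, which is $O(n^p)$ because only terms in which every index is repeated contribute.

Conditioning on the sum multiplies these bounds by $O(\sqrt n)$. By Lemma 3, $M$ is therefore good except with probability $O(n^{-A})$, for every $A$. A copy is determined by the images of the vertices of $F$, so $N_F\le n^{m+1}$. It thus suffices to prove the two estimates for $\mathbb E_MN_F$, uniformly in good $M$.

Fix a good $M$ and let $L=\lfloor n^{2/3}\rfloor$. Removing at most $2L$ entries from $M$ changes $\sum_iD_i$ and $\sum_i(D_i)_2$ by $O(L\log^4n)=o(n)$. Hence, for $i\le2L$,
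$$
\begin{aligned}
\mathbb E_M[D_i\mid D_1,\dots,D_{i-1}]&=1+o(1),\\
\mathbb E_M[(D_i)_2\mid D_1,\dots,D_{i-1}]&=s^2+o(1).
\end{aligned}\tag{4}
$$
All error terms in this proof are uniform in $M$, in the values drawn, and in the indices within the stated ranges.

**Step 2: paths.** Put $\Pi_\ell=D_1\cdots D_\ell$ and $q_\ell=\mathbb E_M\Pi_\ell$, so that $q_0=1$ and $q_1=1-1/n$. Multiply the identity $\sum_{i=1}^n(D_i-1)=-1$ by $\Pi_\ell$ and take expectations. By symmetry, for $1\le\ell<n$,
$$
(n-\ell)(q_\ell-q_{\ell+1})=q_\ell+\ell\,\mathbb E_M[\Pi_{\ell-1}(D_\ell)_2].\tag{5}
$$
The right side is nonnegative, so $q_\ell$ is nonincreasing.

For $\ell\le L$, (4) shows that the last expectation in (5) equals $(s^2+o(1))q_{\ell-1}=(s^2+o(1))q_\ell$. Thus
$$
q_{\ell+1}=q_\ell\Big(1-(1+o(1))\frac{1+s^2\ell}{n}\Big).
$$
Taking logarithms and summing gives
$$
q_\ell=\exp\Big(-(1+o(1))\frac{s^2\ell^2}{2n}+o(1)\Big)\qquad(0\le\ell\le L).\tag{6}
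$$
In particular, for large $n$ and all $\ell>L$,
$$
q_\ell\le q_L\le\exp(-s^2n^{1/3}/4).\tag{7}
$$

**Step 3: summation.** Let $c_1,\dots,c_{m+1}$ be the degrees of $F$. Their sum is $m$. There are $\binom{\ell+m-1}{m-1}$ ways to insert $\ell$ vertices into the edges of $F$, and each inserted vertex has degree $1$. By (2),
$$
\mathbb E_MN_F=n\sum_{\ell=0}^{n-m-1}\binom{\ell+m-1}{m-1}w_\ell,
\qquad
w_\ell=\mathbb E_M\Big[\Pi_\ell\prod_{i=1}^{m+1}(D_{\ell+i})_{c_i}\Big].
$$
Since $M$ is good, we always have $w_\ell\le q_\ell\log^{2m}n$. By (7), the terms with $\ell>L$ therefore contribute $o(1)$. If all $c_i\le2$, then applying (4) to one factor at a time, from the last to the first, gives $w_\ell=(s^{2\beta}+o(1))q_\ell$ for $\ell\le L$.

Both assertions now follow from the Riemann sum limit
$$
n^{-m/2}\sum_{\ell=0}^L\binom{\ell+m-1}{m-1}q_\ell
\longrightarrow\int_0^\infty\frac{x^{m-1}}{(m-1)!}\,e^{-s^2x^2/2}\,dx=s^{-m}\kappa_m.
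$$
To justify it, write the left side as an integral over $x$, with $\ell=\lfloor x\sqrt n\rfloor$. By (6), the integrand converges pointwise and is at most a constant times $(1+x)^{m-1}e^{-s^2x^2/4}$. Dominated convergence applies. ∎

**Depths.** Let $H_j$ be the number of proper ancestors of $j$. Its law does not depend on $j$. If $F$ is a path with $r$ edges rooted at one end, a copy of $F$ is a vertex together with $r$ of its proper ancestors. So $N_F=\sum_j\binom{H_j}r$, and Lemma 4 with (3) gives
$$
\mathbb E(H_1)_r\sim(\sqrt n/s)^r\,\mathbb ER^r,
\qquad\text{and hence}\qquad
\mathbb EH_1^r\sim(\sqrt n/s)^r\,\mathbb ER^r.\tag{8}
$$

## 4. Proof of Theorem 1

The power $I_n^r$ counts ordered $r$-tuples of inversions. We sort these tuples by the shape of the subtree that they span.

**Patterns.** An *$r$-pattern* is a finite rooted unordered tree with marks $a_1,b_1,\dots,a_r,b_r$ on its vertices, such that

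* each $(a_i,b_i)$ is an ancestral pair, and
* each unmarked vertex has at least two children.

Several marks may share a vertex. Patterns are taken up to mark-preserving isomorphism. All leaves are marked, so a pattern has no nontrivial automorphism.

Given an $r$-tuple of ancestral pairs in $T$, mark them $(a_1,b_1),\dots,(a_r,b_r)$ and take the smallest connected subgraph containing the marks. Its leaves are marked, and its top vertex is marked or has at least two children. It is therefore a subdivision of a unique pattern, obtained by suppressing the unmarked vertices with one child. Conversely, any copy of a pattern is the smallest connected subgraph containing its marks. So exactly $N_F$ tuples have pattern $F$.

Every leaf of a pattern carries some $b_i$. Hence
$$
\sum_{v\text{ not a leaf}}(\deg v-1)=\#\text{leaves}-1\le r-1.
$$
Thus there are at most $r-1$ unmarked vertices, and at most $3r-1$ vertices in all. In particular, there are finitely many $r$-patterns.

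Call a pattern *full* if it has $3r-1$ vertices. By the same display, this happens exactly when the marks lie on distinct vertices, every $b_i$ is a leaf, every $a_i$ has one child, and every unmarked vertex has two children. Let $G_r$ be the number of full $r$-patterns.

**Lemma 5.** $G_r=2^rC_r$.

*Proof.* Clearly $G_1=1$. For $r\ge2$, consider the root of a full pattern.

*The root is unmarked.* Each pair $(a_i,b_i)$ lies within one of the two branches. The branches are arbitrary full patterns on complementary nonempty sets of indices. This gives $\frac12\sum_{j=1}^{r-1}\binom rjG_jG_{r-j}$ patterns.

*The root is $a_i$.* The parent $y$ of the leaf $b_i$ is unmarked. Otherwise $y=a_h$ would have $b_i$ as its only proper descendant, forcing $h=i$ and $r=1$. Let $x$ be the other child of $y$. Delete $a_i$, $b_i$ and $y$, and let $x$ take the place of $y$. The result is a full pattern on the other $r-1$ indices, with a distinguished vertex $x$.

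Conversely, start from such a pattern and any one of its $3r-4$ vertices $x$. Insert $y$ directly above $x$, give $y$ the second child $b_i$, and put $a_i$ above the whole tree. This inverts the deletion. As there are $r$ choices of $i$, this case gives $r(3r-4)G_{r-1}$ patterns.

Altogether,
$$
G_r=r(3r-4)G_{r-1}+\frac12\sum_{j=1}^{r-1}\binom rjG_jG_{r-j}.
$$
Dividing by $2^{r-1}$ gives (1) for the numbers $2^{-r}G_r$. ∎

**The moments.** Given the unlabelled ordered tree, all $n!$ labellings are equally likely. A tuple with a full pattern consists of $r$ disjoint pairs, so all of them are inversions with probability exactly $2^{-r}$. Any other pattern has at most $3r-3$ edges, so $\mathbb EN_F=o(n^{3r/2})$ by Lemma 4. Therefore
$$
\mathbb EI_n^r=2^{-r}\sum_{F\text{ full}}\mathbb EN_F+o(n^{3r/2}).
$$
Every full pattern has $m=3r-2$ and $\beta=r-1$. Lemmas 4 and 5, together with (3), now give
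$$
\mathbb EI_n^r\sim C_r\,\kappa_{3r-2}\,s^{-r}n^{3r/2}
=\mu_r\Big(\frac{n^{3/2}}{\sqrt8\,s}\Big)^r.
$$
This is the asserted convergence of moments. The case $r=1$, where $\mu_1=\sqrt\pi$, gives the mean.

Finally, $I_n\le\sum_jH_j$, so $\mathbb EI_n^r\le n^r\,\mathbb EH_1^r$ by convexity. Letting $n\to\infty$ and using (8), we get $\mu_r\le8^{r/2}\,\mathbb ER^r$. Since $\mathbb Ee^{tR}<\infty$ for all $t$, the series $\sum_r\mu_rt^r/r!$ converges. The method of moments gives convergence in law. ∎

## 5. Proof of Theorem 2

Condition on the unlabelled tree and on the position of the label $j$. Any $r$ specified proper ancestors of $j$ all have labels larger than $j$ with probability $(n-j)_r/(n-1)_r$. By (8), uniformly in $j$,
$$
\mathbb E(I_{n,j})_r=\frac{(n-j)_r}{(n-1)_r}\,\mathbb E(H_1)_r
=(1+o(1))\,\frac{(n-j)_r}{(s\sqrt n)^r}\,\mathbb ER^r.\tag{9}
$$
In cases 1 and 2 we have $n-j\to\infty$, so $\mathbb E(I_{n,j})_r\sim\lambda^r\,\mathbb ER^r$.

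1. Suppose $\lambda\to\infty$. The power $x^r$ is $(x)_r$ plus a linear combination of lower falling factorials. Hence $\mathbb E(I_{n,j}/\lambda)^r\to\mathbb ER^r$, and the method of moments applies.

2. Suppose $\lambda\to\gamma\in(0,\infty)$. The stated law of $Y$ is that of a Poisson variable with random mean $\gamma R$. Its factorial moments are $\gamma^r\,\mathbb ER^r$, and $\mathbb Ee^{tY}=\mathbb Ee^{\gamma(e^t-1)R}<\infty$. The method of moments applies again.

3. Suppose $\lambda\to0$. Then (9) with $r=1$ gives $\mathbb P(I_{n,j}\ne0)\le\mathbb EI_{n,j}=O(\lambda)\to0$. ∎
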